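\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\KLL}{\mathcal{KLL}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the small gain theorems\\ for interconnected hybrid systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two small gain theorems of Dashkovskiy and Kosmykov for networks of input-to-state stable hybrid systems. Both follow from one integral formula, which rescales the subsystems so that all gains fall below the identity. The theorem on trajectories is obtained without its convexity assumption. The original formula for the ISS-Lyapunov function can fail at jumps, and we correct it.
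\end{abstract}

\section{Introduction}

A network of hybrid systems is often easier to analyse part by part than as a whole. Input-to-state stability (ISS), due to Sontag \cite{Son89} and studied for hybrid systems in \cite{CaT09}, is suited to this. It measures the influence of one part on another by a gain, and a small gain condition then implies ISS of the network. Such theorems were proved for two continuous systems in \cite{JTP94,JMW96}, for $n$ of them in \cite{DRW07,JiW08,DRW10}, and for two hybrid systems in \cite{LiN06,NeT08}. Dashkovskiy and Kosmykov treated $n$ hybrid systems, in terms of trajectories \cite[Theorem~3.4]{DaK10} and in terms of Lyapunov functions \cite[Theorem~3.6]{DaK10}. See \cite{KaJ11,LJH12,MYL18} for related results and \cite{JiL26} for a recent survey.

The known constructions of a Lyapunov function need a regular monotone path along which the gain operator strictly decreases, and most of the work lies in finding it. One way is topological \cite{DRW10}. A shorter way passes to the cycle form of the small gain condition and maximizes over the iterates of the operator \cite{KaJ11,Rue16}. This gives only a non-strict inequality, so the gains must be enlarged without violating the cycle condition, and a smoothing step is also needed. The proof in \cite{MYL18} quotes both the path and the smoothing from the literature.

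The theorem on trajectories is usually proved separately. In \cite{DRW07,DaK10,Mir21} one establishes global stability and an asymptotic gain property, and then invokes a characterization of ISS. In \cite{DaK10} this forces a convexity assumption, whose removal is left open there.

In this paper we put a density on the set of \emph{all} points at which the gain operator strictly decreases, and use the tails of its marginals to rescale the subsystems. The required inequalities come from an inclusion of sets, while monotonicity and differentiability come from integration. We need no cycle condition, no enlargement or smoothing of gains, and no characterization of ISS. The same scaling proves both theorems. Apart from elementary analysis, we quote only two calculus rules for Clarke's gradient.

One part of \cite[Theorem~3.6]{DaK10} has to be changed. The theorem prescribes particular scaling functions, and with these it is false as printed. We prove all its conclusions, under the same hypotheses, with other explicit scaling functions. We also show how to repair the original formula.

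We are not aware of an earlier use of marginals for this purpose. The other ideas are known. Taking a maximum of rescaled Lyapunov functions goes back to \cite{JMW96,NeT08,DRW10}, and our verification of its properties follows \cite{DaK10,MYL18}. Reduction to gains below the identity is the strategy of \cite{LJH12}. Restarting a trajectory and iterating the estimate comes from \cite{JTP94}. Our one auxiliary lemma is a Fourier--Motzkin elimination; for the removal of nodes in small gain arguments compare \cite{JiW08,DaK12}.

Section~\ref{sec:pre} fixes the setting, Section~\ref{sec:main} proves the two theorems, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:scaling} verifies the scaling, and Appendix~\ref{app:formula} discusses the formula of \cite{DaK10}.

\section{Preliminaries}\label{sec:pre}

We write $\R_+=[0,\infty)$ and use the Euclidean norm $|\cdot|$. The relations $\ge$ and $>$ between vectors hold componentwise, and $\not\ge$ is the negation of $\ge$. A power of a map denotes repeated composition.

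The class $\K$ consists of the continuous strictly increasing functions $\R_+\to\R_+$ that vanish at zero, and $\K_\infty$ of the unbounded ones among them. A function $\beta(r,t)$ is in $\KL$ if it is of class $\K$ in $r$ and non-increasing with limit zero in $t$. A function $\beta(r,t,k)$ is in $\KLL$ if fixing either $t$ or $k$ leaves a function in $\KL$.

\subsection{Interconnected hybrid systems}

For $i=1,\dots,n$ let $\chi_i\subset\R^{N_i}$ be open, and put $\chi=\chi_1\times\dots\times\chi_n$. The $i$th subsystem is
\begin{equation}\label{sub}
\dot x_i=f_i(x,u),\quad (x,u)\in C_i,\qquad\qquad x_i^+=g_i(x,u),\quad (x,u)\in D.
\end{equation}
Here $x=(x_1,\dots,x_n)\in\chi$, $u\in U\subset\R^d$, $C_i,D\subset\chi\times U$, $f_i:C_i\to\R^{N_i}$ and $g_i:D\to\chi_i$. The jump set $D$ is common to all subsystems, as in both theorems of \cite{DaK10}. With $C=\bigcap_iC_i$, $f=(f_1,\dots,f_n)$ and $g=(g_1,\dots,g_n)$, the network is
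\begin{equation}\label{net}
\dot x=f(x,u),\quad (x,u)\in C,\qquad\qquad x^+=g(x,u),\quad (x,u)\in D.
\end{equation}

Solutions are understood as in \cite{CaT09}. A hybrid time domain is a finite or infinite union of sets $[t_k,t_{k+1}]\times\{k\}$ with $0=t_0\le t_1\le\dots$, where the last interval may be open on the right. Its points are ordered by the value of $t+k$. We call $(t,k)$ a \emph{jump point} if $(t,k+1)$ also lies in the domain. Functions $x,u$ on a common hybrid time domain $\dom x$ form a \emph{solution pair} of \eqref{net} if:
\begin{itemize}
\item[(i)] each $x(\cdot,k)$ is locally absolutely continuous, each $u(\cdot,k)$ is measurable and locally essentially bounded, and $(x,u)(0,0)\in C\cup D$;
\item[(ii)] for each $k$ and almost all $t$ we have $(x,u)\in C$ and $\dot x=f(x,u)$;
\item[(iii)] at each jump point $(t,k)$ we have $(x,u)\in D$ and $x(t,k+1)=g(x(t,k),u(t,k))$.
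\end{itemize}
A pair is \emph{maximal} if it has no proper extension. Solution pairs of \eqref{sub} are defined in the same way, with the $x_j$, $j\ne i$, counted as inputs. The norm $\|u\|_{(t,k)}$ is the larger of the essential supremum of $|u|$ up to $(t,k)$ and its supremum over the jump points up to $(t,k)$.

\subsection{Input-to-state stability and Lyapunov functions}

We always set $\gamma_{ii}=0$ in the following two definitions.

\begin{definition}
Subsystem $i$ is \emph{ISS} with gains $\gamma_{ij},\gamma_i\in\K_\infty\cup\{0\}$ if there is $\beta_i\in\KLL$ such that every maximal solution pair satisfies, on its whole domain,
\begin{equation}\label{iss}
|x_i(t,k)|\le\max\Big\{\beta_i(|x_i(0,0)|,t,k),\ \max_j\gamma_{ij}(\|x_j\|_{(t,k)}),\ \gamma_i(\|u\|_{(t,k)})\Big\}.
\end{equation}
\end{definition}

\begin{remark}\label{rem:restart}
Let $(x,u)$ be a maximal solution pair of \eqref{net}. Call $(s,l)\in\dom x$ a \emph{restart point} if $(x,u)(s,l)\in C\cup D$. The point $(0,0)$ is one. If $(t,k)\in\dom x$ and $[\tau,\tau+1]\subset[0,t+k]$, there is a restart point with $s+l\in[\tau,\tau+1]$. Indeed, a jump advances $t+k$ by exactly one, so in this window the solution either starts a jump or flows for a positive time.

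The part of $(x,u)$ from a restart point on, shifted to $(0,0)$, is a solution pair of every subsystem, and \eqref{iss} applies to it. If it is not maximal for the subsystem, extend it. This leaves the norms on the original domain unchanged: at a last point of $\dom x$ we have $(x,u)\notin D$ by maximality, so that point cannot become a jump point.
\end{remark}

Let $\partial V$ denote Clarke's generalized gradient. For locally Lipschitz real functions we have \cite[Theorem~2.3.9 and Proposition~2.3.12]{Cla83}
\begin{equation}\label{clarke}
\begin{aligned}
\partial(\varphi\circ V)(x)&\subset\conv\{c\zeta:\ c\in\partial\varphi(V(x)),\ \zeta\in\partial V(x)\},\\
\partial\big(\max_{i\le n}W_i\big)(x)&\subset\conv\bigcup\{\partial W_i(x):\ W_i(x)=\max_jW_j(x)\}.
\end{aligned}
\end{equation}

\begin{definition}
Locally Lipschitz functions $V_i:\chi_i\to\R_+$ are \emph{ISS-Lyapunov functions} of the subsystems, with gains $\gamma_{ij}\in\K_\infty\cup\{0\}$ and $\gamma_i\in\K_\infty$, if the following holds. There are $\psi_{i1},\psi_{i2}\in\K_\infty$ and continuous positive definite $\alpha_i,\lambda_i$, with $\lambda_i(s)<s$ for $s>0$, such that, writing
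\[
G_i(x,u)=\max\Big\{\max_j\gamma_{ij}(V_j(x_j)),\ \gamma_i(|u|)\Big\},
\]
we have
\begin{align}
&\psi_{i1}(|x_i|)\le V_i(x_i)\le\psi_{i2}(|x_i|) &&\text{on }\chi_i,\label{L1}\\
&V_i(x_i)\ge G_i(x,u)\ \Rightarrow\ \langle\zeta_i,f_i(x,u)\rangle\le-\alpha_i(V_i(x_i))\quad\forall\zeta_i\in\partial V_i(x_i) &&\text{on }C_i,\label{L2}\\
&V_i(g_i(x,u))\le\max\{\lambda_i(V_i(x_i)),\ G_i(x,u)\} &&\text{on }D.\label{L3}
\end{align}
\end{definition}

\section{Main results}\label{sec:main}

The gains of either definition determine the \emph{gain operator} $\Gamma:\R_+^n\to\R_+^n$, with components $\Gamma_i(p)=\max_j\gamma_{ij}(p_j)$. The \emph{small gain condition} is
\begin{equation}\label{sgc}
\Gamma(p)\not\ge p\qquad\text{for all }p\in\R_+^n\setminus\{0\}.
\end{equation}
For $p\in\R_+^n$ and $s\ge0$ define
\begin{equation}\label{rho}
w(p)=\prod_{i=1}^ne^{-p_i}\max\{p_i-\Gamma_i(p),0\},\qquad
F_i(s)=\int_{\{p_i>s\}}w(p)\,dp,\qquad
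\rho_i(s)=\ln\frac{F_i(0)}{F_i(s)}.
\end{equation}

\begin{proposition}\label{prop}
Assume \eqref{sgc}. Then each $\rho_i$ is of class $\K_\infty$ and continuously differentiable on $\R_+$, with $\rho_i'(0)=0$ and $\rho_i'>0$ on $(0,\infty)$. Moreover,
\begin{equation}\label{strict}
\rho_i(\gamma_{ij}(s))<\rho_j(s)\qquad\text{for all }i,j\text{ and all }s>0.
\end{equation}
\end{proposition}

The reason for \eqref{strict} is that $p_j>s$ forces $p_i>\gamma_{ij}(s)$ wherever $w(p)>0$. The proof is in Appendix~\ref{app:scaling}. For the rest of this section put
\[
\sigma_i=\rho_i^{-1},\qquad
\mu=\max\Big\{\tfrac12\id,\ \max_{i,j}\rho_i\circ\gamma_{ij}\circ\sigma_j\Big\},\qquad
\gamma=\max_i\rho_i\circ\gamma_i.
\]
Then $\mu\in\K_\infty$, and \eqref{strict} gives
\begin{equation}\label{mu}
\rho_i\circ\gamma_{ij}\le\mu\circ\rho_j,\qquad \mu(r)<r\quad\text{for }r>0.
\end{equation}

\subsection{Small gain theorem in terms of trajectories}

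The following is \cite[Theorem~3.4]{DaK10} without the assumption that the sets $\{f(x,u):u\in U,\ |u|\le\varepsilon\}$ are convex.

\begin{theorem}\label{thm:traj}
Let all subsystems \eqref{sub} be ISS, with gains that satisfy \eqref{sgc}. Then the network \eqref{net} is ISS: there are $\beta\in\KLL$ and $\tilde\gamma\in\K_\infty\cup\{0\}$ such that every maximal solution pair satisfies
\[
|x(t,k)|\le\max\{\beta(|x(0,0)|,t,k),\ \tilde\gamma(\|u\|_{(t,k)})\}\qquad\text{for all }(t,k)\in\dom x.
\]
\end{theorem}

\begin{proof}
Put $W(x)=\max_i\rho_i(|x_i|)$ and define $b\in\KL$ by
\[
b(r,\tau)=\max_i\rho_i\Big(\max\big\{\beta_i(\sigma_i(r),\tfrac\tau2,0),\ \beta_i(\sigma_i(r),0,\tfrac\tau2)\big\}\Big).
\]
Since $t$ or $k$ is at least $(t+k)/2$, we have $\rho_i(\beta_i(|x_i|,t,k))\le b(W(x),t+k)$.

Fix a maximal solution pair and a point $(t^*,k^*)$ of its domain. Let $\theta=t^*+k^*$ and
\[
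c=\gamma(\|u\|_{(t^*,k^*)}),\qquad R=b(W(x(0,0)),0),\qquad
M(\tau)=\sup_{\tau\le t+k\le\theta}W(x(t,k)).
\]
The supremum is finite, because the domain up to $(t^*,k^*)$ consists of finitely many compact intervals. Use \eqref{iss} from a restart point $(s,l)$, apply $\rho_i$, and maximize over $i$. By \eqref{mu}, for $s+l\le t+k\le\theta$,
\begin{equation}\label{key}
W(x(t,k))\le\max\big\{b\big(W(x(s,l)),\,t+k-s-l\big),\ \mu(M(s+l)),\ c\big\}.
\end{equation}
The choice $(s,l)=(0,0)$ gives $M(0)\le\max\{R,\mu(M(0)),c\}$. Hence $M(0)\le\max\{R,c\}$ by \eqref{mu}.

Let $m=m(\theta)$ be the largest integer with $m(m+1)\le\theta$. We claim that
\begin{equation}\label{claim}
W(x(t^*,k^*))\le\max\{b(R,m),\ \mu^m(R),\ c\}.
\end{equation}
This is clear if $R\le c$, so assume $R>c$, and thus $M(0)\le R$. Put $\tau_q=q(m+1)$ for $q=0,\dots,m$. For $q<m$, Remark~\ref{rem:restart} provides a restart point with $s+l\in[\tau_q,\tau_q+1]$. Every point with $t+k\ge\tau_{q+1}$ comes at least $m$ later, so \eqref{key} yields
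\[
M(\tau_{q+1})\le\max\{b(R,m),\ \mu(M(\tau_q)),\ c\}.
\]
As $\mu$ is increasing and $\mu\le\id$, induction gives $M(\tau_q)\le\max\{b(R,m),\mu^q(R),c\}$. The case $q=m$ proves \eqref{claim}.

The iterates $\mu^m(R)$ decrease to a fixed point of $\mu$, that is, to zero. Therefore
\[
B(r,\theta)=\max\big\{b(b(r,0),m(\theta)),\ \mu^{m(\theta)}(b(r,0))\big\}
\]
is of class $\KL$. Finally, $\kappa_1(|x|)\le W(x)\le\kappa_2(|x|)$ with $\kappa_1(r)=\min_i\rho_i(r/\sqrt n)$ and $\kappa_2=\max_i\rho_i$. So \eqref{claim} is the assertion, with $\beta(r,t,k)=\kappa_1^{-1}(B(\kappa_2(r),t+k))$ and $\tilde\gamma=\kappa_1^{-1}\circ\gamma$.
\end{proof}

\subsection{Small gain theorem in terms of Lyapunov functions}

The next result is \cite[Theorem~3.6]{DaK10} with the scaling functions taken from \eqref{rho}.

\begin{theorem}\label{thm:lyap}
Let the subsystems \eqref{sub} have ISS-Lyapunov functions $V_i$, with gains that satisfy \eqref{sgc}. Then
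\begin{equation}\label{V}
V(x)=\max_i\sigma_i^{-1}(V_i(x_i))=\max_i\rho_i(V_i(x_i))
\end{equation}
is an ISS-Lyapunov function of the network \eqref{net}. That is, $V$ is locally Lipschitz on $\chi$, and there are $\psi_1,\psi_2,\gamma\in\K_\infty$ and continuous positive definite $\alpha,\lambda$, with $\lambda(r)<r$ for $r>0$, such that
\begin{align}
&\psi_1(|x|)\le V(x)\le\psi_2(|x|)&&\text{on }\chi,\label{N1}\\
&V(x)\ge\gamma(|u|)\ \Rightarrow\ \langle\zeta,f(x,u)\rangle\le-\alpha(V(x))\quad\forall\zeta\in\partial V(x)&&\text{on }C,\label{N2}\\
&V(g(x,u))\le\max\{\lambda(V(x)),\ \gamma(|u|)\}&&\text{on }D.\label{N3}
\end{align}
\end{theorem}

\begin{proof}
Extended by zero, each $\rho_i$ is continuously differentiable on $\R$. So $V$ is locally Lipschitz, also at the origin. By \eqref{L1}, the bounds \eqref{N1} hold with $\psi_1(r)=\min_i\rho_i(\psi_{i1}(r/\sqrt n))$ and $\psi_2=\max_i\rho_i\circ\psi_{i2}$. By \eqref{mu}, for every $i$,
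\begin{equation}\label{G}
\rho_i(G_i(x,u))\le\max\{\mu(V(x)),\ \gamma(|u|)\}.
\end{equation}

Let $(x,u)\in C$ and $V(x)\ge\gamma(|u|)$. If $i$ attains the maximum in \eqref{V}, then \eqref{G} gives $G_i(x,u)\le\sigma_i(V(x))=V_i(x_i)$, so \eqref{L2} applies. By \eqref{clarke}, for $\zeta\in\partial V(x)$ the number $\langle\zeta,f(x,u)\rangle$ is a convex combination of numbers
\[
\rho_i'(V_i(x_i))\,\langle\zeta_i,f_i(x,u)\rangle,\qquad\zeta_i\in\partial V_i(x_i),
\]
with such indices $i$. This proves \eqref{N2} with the continuous positive definite function
\[
\alpha(r)=\min_i\rho_i'(\sigma_i(r))\,\alpha_i(\sigma_i(r)).
\]

Let $(x,u)\in D$. Apply $\rho_i$ to \eqref{L3}, and use \eqref{G} and $V_i(x_i)\le\sigma_i(V(x))$. This proves \eqref{N3} with
\[
\lambda(r)=\max\Big\{\mu(r),\ \max_i\ \max_{0\le s\le\sigma_i(r)}\rho_i(\lambda_i(s))\Big\}.
\]
This function is continuous and positive definite. For $r>0$ we have $\lambda(r)<r$, since the inner maximum is attained and $\lambda_i(s)<\sigma_i(r)$ for $0\le s\le\sigma_i(r)$.
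\end{proof}

\section{Conclusions}\label{sec:concl}

Both small gain theorems for hybrid networks follow from the scaling \eqref{rho}, which is computed directly from the given gains. It requires neither differentiability of the gains nor connectedness of the network. The theorem on trajectories needs no convexity and comes with an explicit decay estimate. As in \cite{DaK10}, the subsystems must share their jump set.

\appendix

\section{Proof of Proposition~\ref{prop}}\label{app:scaling}

Let $\Omega=\{p\in\R_+^n:\Gamma(p)<p\}$. This is an open subset of $(0,\infty)^n$. For the sake of the induction, the following lemma allows nonzero diagonal gains.

\begin{lemma}\label{lem}
Let $\gamma_{ik}\in\K_\infty\cup\{0\}$, $1\le i,k\le n$, satisfy \eqref{sgc}. Then for every $j$ and every $s>0$ there is $p\in\Omega$ with $p_j=s$.
\end{lemma}

\begin{proof}
Condition \eqref{sgc} on the $n$th coordinate axis says that $\gamma_{nn}(r)<r$ for $r>0$. This settles the case $n=1$.

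Let $n>1$, and renumber so that $j\ne n$. For $q\in\R_+^{n-1}$ put $h(q)=\max_{k<n}\gamma_{nk}(q_k)$, and let $\Gamma'(q)$ consist of the first $n-1$ components of $\Gamma(q,h(q))$. Then $\Gamma'$ is the gain operator of the gains $\max\{\gamma_{ik},\gamma_{in}\circ\gamma_{nk}\}$, $i,k<n$. It satisfies \eqref{sgc}, because $\Gamma'(q)\ge q$ implies $\Gamma(q,h(q))\ge(q,h(q))$.

By induction there is $q$ with $q_j=s$ and $\Gamma'(q)<q$. Take $p=(q,h(q)+\varepsilon)$. For small $\varepsilon>0$, continuity gives $\Gamma_i(p)<p_i$ for all $i<n$. Also $\Gamma_n(p)=\max\{h(q),\gamma_{nn}(p_n)\}<p_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
The function $w$ is continuous, is positive exactly on $\Omega$, and satisfies $0\le w(p)\le\prod_kp_ke^{-p_k}$. Let $w_i(s)$ be the integral of $w$ over all coordinates but the $i$th, with $p_i=s$ fixed. Then $w_i(0)=0$, and $w_i$ is continuous by dominated convergence. By Lemma~\ref{lem}, $w_i(s)>0$ for $s>0$.

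Hence $F_i(s)=\int_s^\infty w_i$ is finite, positive and strictly decreasing to zero, and $\rho_i'=w_i/F_i$. This gives all the stated properties of $\rho_i$ except \eqref{strict}.

Fix $i,j$ and $s>0$. Every $p\in\Omega$ satisfies $p_i>\gamma_{ij}(p_j)$, so
\[
\{p\in\Omega:\ p_j>s\}\subset\{p\in\Omega:\ p_i>\gamma_{ij}(s)\}.
\]
The difference of these sets contains the open set $\{p\in\Omega:\ p_j<s,\ p_i>\gamma_{ij}(s)\}$. This set is nonempty: take $p\in\Omega$ with $p_j=s$ from Lemma~\ref{lem} and decrease $p_j$ slightly. Integrating $w$ gives $F_j(s)<F_i(\gamma_{ij}(s))$. Since $F_i(0)=F_j(0)=\int w$, this is \eqref{strict}.
\end{proof}

\section{The original formula for the Lyapunov function}\label{app:formula}

This appendix is not used in the proofs above. In \cite[Theorem~3.6]{DaK10} the Lyapunov function is $V^a(x)=\max_i(\sigma_i^a)^{-1}(V_i(x_i))$, where $a>0$ is an arbitrary vector and
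\begin{equation}\label{old}
\sigma_i^a(r)=\max\{a_ir,\ (\Gamma(ar))_i,\ \dots,\ (\Gamma^{n-1}(ar))_i\}.
\end{equation}

\begin{remark}[A counterexample]
Let $n=2$, $\chi_i=U=\R$, $C_i=D=\R^3$, $f_i=-x_i$ and $g(x,u)=(2x_2,\,x_1/4)$. The functions $V_i=|x_i|$ satisfy \eqref{L1}--\eqref{L3} with $\gamma_{12}=2\,\id$, $\gamma_{21}=\id/4$, $\alpha_i=\gamma_i=\id$ and $\lambda_i=\id/2$. Condition \eqref{sgc} holds.

For $a=(1,1)$ we get $\sigma^a(r)=(2r,r)$ and $V^a(x)=\max\{|x_1|/2,|x_2|\}$. With $u=0$, the state $(0,1)$ jumps to $(2,0)$, and $V^a=1$ at both points. So \eqref{N3} fails for every admissible $\lambda$. The proof in \cite{DaK10} uses $\Gamma(\sigma^a(r))<\sigma^a(r)$, but here the first components are equal.
\end{remark}

\begin{remark}[A repair]
Under the hypotheses of Theorem~\ref{thm:lyap}, formula \eqref{old} works for every $a>0$ if it is evaluated with the larger gains $\sigma_i\circ\rho_j>\gamma_{ij}$, $i\ne j$. Let $\hat\Gamma$ be their operator, and put $\eta(r)=\max_j\rho_j(a_jr)$. We have $ar\le\sigma(\eta(r))$ and $\hat\Gamma\circ\sigma\le\sigma$, so no term in \eqref{old} exceeds $\sigma_i(\eta(r))$. One of the first two terms attains this value. Hence $\sigma_i^a=\sigma_i\circ\eta$ and $V^a=\eta^{-1}\circ V$.

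Thus $V^a$ inherits \eqref{N1} and \eqref{N3}, with $\eta^{-1}\circ\psi_1$, $\eta^{-1}\circ\psi_2$, $\eta^{-1}\circ\gamma$ and $\eta^{-1}\circ\lambda\circ\eta$. On $(0,\infty)$ the function $\eta^{-1}=\min_j\sigma_j/a_j$ is locally Lipschitz, and its generalized gradient is bounded below by the continuous positive function $\nu=\min_j\sigma_j'/a_j$. So away from the origin $V^a$ is locally Lipschitz and, by \eqref{clarke}, satisfies \eqref{N2} with the rate $\min\{\id,(\nu\alpha)\circ\eta\}$. The proof in \cite{DaK10} also claims the Lipschitz property only away from the origin.
\end{remark}

\end{document}
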